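\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\hn}{\hat\nabla}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}{\medskip\noindent{\it Proof.} }

\title{On non-twisting algebraically special Einstein spacetimes in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a local classification of Einstein spacetimes of any dimension $d\ge5$ that admit a hypersurface-orthogonal multiple Weyl aligned null direction with non-zero optical matrix. No assumption is made on the rank of this matrix or on the fall-off of the curvature. Unless its eigenvalues are $\{a,a,0,\ldots,0\}$, the metric is locally a warped product on a dense open set. The fibre is either a generalized Schwarzschild solution or a multiply warped product of Einstein spaces over a Lorentzian space of constant curvature. For the remaining eigenvalue structure we reduce the Einstein equation to a system of Robinson-Trautman type. It follows that a non-twisting solution of genuine type II has eigenvalues $\{a,a,0,\ldots,0\}$ in every dimension.
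\end{abstract}

\section{Introduction}

In 4d, the Goldberg-Sachs theorem divides the algebraically special vacuum solutions with non-twisting rays into the Robinson-Trautman (RT) and Kundt classes \cite{exact}. For $d>4$, a spacetime is called algebraically special if it has a multiple Weyl aligned null direction (WAND) \cite{CMPP}. The RT and Kundt classes still exist \cite{PO,PZ}, but a multiple WAND can now have shear, so they no longer exhaust the non-twisting solutions. Our aim is to find the others. Throughout, the metric is smooth and obeys $R_{ab}=\Lambda g_{ab}$.

Let $\ell$ be a hypersurface-orthogonal multiple WAND and let $m_i$ be $d-2$ orthonormal vectors orthogonal to it. The {\it optical matrix}
\begin{equation}
\rho_{ij}=m_i^am_j^b\nabla_b\ell_a
\end{equation}
is symmetric. We denote its rank by $N$. Kundt solutions have $N=0$. We call $\rho$ {\it exceptional} if its eigenvalues are $\{a,a,0,\ldots,0\}$, where $a=0$ is allowed.

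Reall, Graham and Turner \cite{RGT} treated $d=5$. They found all solutions with $N=1$, reduced the case $N=2$ to equations of RT type, and showed that in 6d the eigenvalues $\{a,a,b,b\}$, with $a,b$ distinct and non-zero, force conformal flatness. Twist was included for $d=5$ in Refs.~\cite{FGR,Wyl}. In particular, Wylleman \cite{Wyl} showed that a 5d solution with a unique multiple WAND has $N=0$ or $N=2$.

Less is known for $d\ge6$. Non-twisting solutions of type III or N have exceptional $\rho$ \cite{PPCM}. For type II, Ortaggio, Pravda and Pravdov\'a \cite{OPP13} obtained necessary conditions on the eigenvalues, together with examples in which the non-zero eigenvalues differ. They later proved that a non-twisting solution with $N=d-2$ is of type D \cite{OPP18}, without determining the shearing metrics of this kind. The 6d classifications of Ref.~\cite{sixd} allow twist, but assume maximal rank and a fall-off condition on the Weyl tensor. We will prove the following.

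\head{Theorem 1.} Let $d\ge5$ and suppose that $\rho$ is nowhere exceptional. Each point of a dense open set has a neighbourhood on which
\begin{equation}\label{warp}
g=h+f^2g_F,\qquad \Ric_h-\frac{c}{f}\Hess f=\Lambda h .
\end{equation}
Here $h$ is a Riemannian metric on a base (possibly a point), $f>0$ is a function on the base, and the fibre $F$ has dimension $c\ge N+2$ and is tangent to $\ell$. In terms of the constant
\begin{equation}\label{kF}
\kappa_F=|\nabla f|^2+\frac{f\nabla^2f+\Lambda f^2}{c-1},
\end{equation}
the fibre is one of the following, with $\ell\propto\nabla u$.

(i) A generalized Schwarzschild solution with $c=N+2\ge5$:
\begin{equation}\label{schw}
g_F=-\Big(k_0-\frac{2M}{R^{N-1}}-\kappa_FR^2\Big)du^2-2\,du\,dR+R^2\gamma_0,
\end{equation}
where $k_0$ and $M\ne0$ are constants and $\Ric_{\gamma_0}=(N-1)k_0\gamma_0$.

(ii) A metric
\begin{equation}\label{multi}
g_F=g_L+\sum_{a=1}^s t_a^2\gamma_a,\qquad s\ge0 .
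\end{equation}
Here $(L,g_L)$ is Lorentzian with constant curvature $\kappa_F$, $u$ is a function on $L$ with null gradient, $\gamma_a$ is a Riemannian metric of dimension $d_a\ge4$, and the $t_a$ are positive functions on $L$ with
\begin{equation}\label{teq}
\begin{gathered}
\Hess t_a=-\kappa_Ft_a\,g_L,\qquad \nabla t_a\cdot\nabla t_b=-\kappa_Ft_at_b\quad(a\ne b),\\
\Ric_{\gamma_a}=(d_a-1)\big(|\nabla t_a|^2+\kappa_Ft_a^2\big)\gamma_a .
\end{gathered}
\end{equation}
Conversely, all these metrics are Einstein and of type D or O, and $\nabla u$ is a multiple WAND.

\head{Theorem 2.} Let $d\ge5$. The solutions with eigenvalues $\{a,a,0,\ldots,0\}$, $a\ne0$, are locally precisely the metrics
\begin{equation}\label{rank2}
ds^2=-Udu^2-2\,du\,dr+\frac{r^2}{P^2}d{\bf x}^2+h_{AB}(dy^A+b^Adu)(dy^B+b^Bdu),
\end{equation}
where ${\bf x}=(x^1,x^2)$, $h=h(y)$ has connection $\nabla$, $b=K+2r\nabla\log P$, and
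\[
U=-\frac{2m}{r}+\Delta\log P-2rD_u\log P+r^2\Big(3|\nabla\log P|^2-\frac{\nabla^2P}{3P}-\frac{\Lambda}{3}\Big).
\]
Here $K(u,{\bf x},y)$ is a Killing field of $h$ for each $(u,{\bf x})$, $\Delta=P^2(\partial_1^2+\partial_2^2)$, $D_u=\partial_u-K\cdot\nabla$, and $P(u,{\bf x},y)$ and $m(u,y)$ obey
\begin{gather}
\Ric_h-\frac4P\nabla\nabla P=\Lambda h,\qquad \Delta K=-2\nabla m+8m\nabla\log P,\label{sys1}\\
\Delta\Delta\log P+12mD_u\log P-4D_um=P^2\big(|\partial_1K|^2+|\partial_2K|^2\big).\label{sys2}
\end{gather}

\medskip
The set on which $\rho$ is not exceptional is open, so Theorem 1 has the following consequence.

\head{Corollary.} If $\ell$ is hypersurface-orthogonal and is the only multiple WAND at each point, then $\rho$ has eigenvalues $\{a,a,0,\ldots,0\}$ everywhere.

\medskip
This version of the Goldberg-Sachs theorem is sharp, as is shown by products of 4d Ricci-flat RT or Kundt solutions with flat space. Two sets of equations remain in our results. The base equation in (\ref{warp}) is the one obeyed by every Einstein warped product. The system (\ref{sys1}), (\ref{sys2}) contains the 4d RT equation. We do not solve these in general.

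Section \ref{sec:pre} collects the equations we need. Section \ref{sec:single} starts from the canonical metric of Ref.~\cite{RGT} and obtains Theorem 2 and case (i) of Theorem 1. Section \ref{sec:massless} obtains case (ii). The main step there is a positivity argument which eliminates the curvature coupling different eigenspaces of $\rho$. Section \ref{sec:six} lists the 6d solutions.

\section{Preliminaries}\label{sec:pre}

It suffices to show that every open set contains a smaller one on which the conclusion of Theorem 1 holds. We therefore shrink the domain freely, and assume that the rank and the eigenvalue multiplicities of $\rho$ are constant.

\subsection{Ricci and Bianchi identities}

Our curvature convention is $R(A,B,X,Y)=g(A,R(X,Y)B)$. For symmetric tensors put
\[
(S\wedge T)_{abcd}=S_{ac}T_{bd}+S_{bd}T_{ac}-S_{ad}T_{bc}-S_{bc}T_{ad},\qquad G=\tfrac12\,g\wedge g .
\]
Then $R=C+\kappa G$ with $\kappa=\Lambda/(d-1)$.

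Scale $\ell$ so that $\ell_a=-(du)_a$, and write $D=\ell\cdot\nabla=\partial_r$, with $r$ an affine parameter. We use a null basis $e_0=\ell$, $e_1=n$, $e_i=m_i$ with $\ell\cdot n=1$ and $\rho_{ij}=\rho_i\delta_{ij}$. The index on $\rho_i$ does not count towards the summation convention. Let $V_\lambda$ be the eigenspace with eigenvalue $\lambda$ and $d_\lambda$ its dimension. Let $V_+$ be the sum of the $V_\lambda$ with $\lambda\ne0$, and let $\theta=\tr\rho$. Define
\[
\tau_i=n\cdot\nabla_i\ell=m_i\cdot\nabla_1\ell,\qquad \rho'_{ij}=m_i\cdot\nabla_jn,\qquad \Gamma_{ijk}=m_k\cdot\nabla_im_j .
\]
The projection of $\nabla$ onto the span of the $m_i$ is written $\hn$.

Equations containing $D$ refer to a parallelly transported basis. The Ricci identities give $D\rho=-\rho^2$ and $D\tau_i=-\rho_i\tau_i$ \cite{GHP}. Thus each non-zero eigenvalue is $\lambda=1/(r-r_\lambda)$, and
\begin{equation}\label{LI}
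\text{$1$ and the distinct non-zero eigenvalues are linearly independent in $r$.}
\end{equation}
The Ricci identity for $R_{0ijk}=0$ says that
\begin{equation}\label{cod}
A_{ijk}\equiv\hn_i\rho_{jk}-\tau_i\rho_{jk}=\big(m_i(\rho_j)-\tau_i\rho_j\big)\delta_{jk}+(\rho_j-\rho_k)\Gamma_{ijk}
\end{equation}
is totally symmetric. In particular,
\begin{equation}\label{umb}
A_{ijk},\ \Gamma_{ijk}\ \propto\ \delta_{ij}\quad\text{for } i,j\in V_\lambda,\ k\notin V_\lambda,\quad\text{and both vanish if }\lambda=0 .
\end{equation}

We write the Weyl components as
\[
\Phi_{ij}=C_{0i1j},\quad \sigma=-C_{0101},\quad \psi_j=C_{011j},\quad \Psi_{ijk}=C_{1ijk},\quad \Omega_{ij}=C_{1i1j}.
\]
We will use one algebraic result from Ref.~\cite{OPPR} (see also sections 3.1 and 3.2 of Ref.~\cite{OPP13}): {\it if $\rho$ is symmetric and not exceptional, then the matrix $\Phi$ is symmetric and commutes with $\rho$.} Assume this for the rest of the subsection, and call the blocks $\Phi_\lambda$. Tracelessness of $C$ gives
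\begin{equation}\label{traces}
\tr\Phi=-\sigma,\qquad C_{ikjk}=-2\Phi_{ij},\qquad \Psi_{iij}=\psi_j,\qquad \tr\Omega=0 .
\end{equation}
The following are components of $\nabla_{[a}C_{bc]de}=0$ \cite{GHP}:
\begin{gather}
D\Phi=-(\Phi-\sigma)\rho,\qquad DC_{ijkl}=-(\rho_k+\rho_l)C_{ijkl}+(\Phi\wedge\rho)_{ijkl},\label{B1}\\
\rho_jC_{ijkl}+\rho_kC_{iklj}+\rho_lC_{iljk}=0,\label{B2}\\
\begin{split}
\hn_j\Phi_{ik}-\hn_k\Phi_{ij}&+\tau_lC_{lijk}-\tau_j\Phi_{ik}+\tau_k\Phi_{ij}\\
&=-\rho_j\Psi_{kij}-\rho_k\Psi_{jki}+\rho_{ik}\psi_j-\rho_{ij}\psi_k,
\end{split}\label{B3}\\
\rho_i\Psi_{ijk}+\rho_j\Psi_{jki}+\rho_k\Psi_{kij}=0,\label{B4}\\
\sum_{{\rm cyclic}\ klm}\big(\hn_kC_{ijlm}+\rho_{ik}\Psi_{jlm}-\rho_{jk}\Psi_{ilm}\big)=0 .\label{B5}
\end{gather}
Add to (\ref{B2}) the same equation with $i\leftrightarrow j$, $k\leftrightarrow l$. The cyclic identity then gives $(\rho_i+\rho_j-\rho_k-\rho_l)C_{ijkl}=0$. By (\ref{LI}),
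\begin{equation}\label{DS}
C_{ijkl}=0\quad\text{unless}\quad\{\rho_i,\rho_j\}=\{\rho_k,\rho_l\}.
\end{equation}
This is the analogue of a theorem of Derdzi\'nski and Shen on Codazzi tensors \cite{DS}.

The next lemma extends to arbitrary rank an argument given for $N=d-2$ in section 4.1 of Ref.~\cite{OPP13}.

\head{Lemma 1.} If $N=1$, or if $\rho$ has two distinct non-zero eigenvalues, then $D\sigma=0$.

\pf Work on one ray, with a prime for $\partial_r$. For $\lambda\ne0$ let $F_\lambda'=\tr\Phi_\lambda/(d_\lambda\lambda)$. By (\ref{B1}), $F_\lambda''=\sigma$ and $\Phi_0$ is constant. Hence $F_\lambda-F_\mu$ is affine in $r$.

Let $s_{\lambda\mu}$ be the sum of $C_{ikik}$ over $i\in V_\lambda$, $k\in V_\mu$. Integrating (\ref{B1}) shows that $s_{\lambda0}/\lambda$ is affine and that
\[
s_{\lambda\mu}=\lambda\mu\,d_\lambda(d_\mu-\delta_{\lambda\mu})(F_\lambda+F_\mu+{\rm const}),\qquad\mu\ne0 .
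\]
The trace condition $\sum_\mu s_{\lambda\mu}=-2\tr\Phi_\lambda$ becomes
\begin{equation}\label{Feq}
F_\lambda'+(\theta-\lambda)F_\lambda\in{\cal R},
\end{equation}
where ${\cal R}$ is the linear span of $1$, $r$ and the eigenvalues. If $N=1$, the only contribution is from $s_{\lambda0}$, so $F_\lambda'$ is affine and we are done.

Otherwise, subtract (\ref{Feq}) for a second non-zero eigenvalue $\mu$ to get $(\mu-\lambda)F_\lambda\in{\cal R}$. Thus $F_\lambda$ is rational, and its poles can lie only at the $r_\nu$ with $\nu\ne\lambda,\mu$. Since $\mu$ is arbitrary, $F_\lambda$ is a polynomial. A leading term $r^k$ contributes $(k+N-1)r^{k-1}$ to (\ref{Feq}) at large $r$. Hence $k\le2$. \hfill$\square$

\subsection{Coordinates}

Any metric with a null gradient $\ell_a=-(du)_a$ can be written locally as
\begin{equation}\label{null}
ds^2=-Udu^2-2\,du\,dr+q_{mn}(dz^m+b^mdu)(dz^n+b^ndu).
\end{equation}
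The vector $\hat n=\partial_u-b-\frac12U\partial_r$ is null, with $\ell\cdot\hat n=-1$. On covariant tensors in the $z$ directions, let a prime denote $\partial_r$ and a dot denote $\partial_u-{\cal L}_b-\frac12U\partial_r$. Use $q$ to move indices, take $\hn$ to be its connection, and put
\[
\rho=\tfrac12q',\qquad \chi=\tfrac12\dot q,\qquad \vartheta=\tr\chi,\qquad \omega^m=-\tfrac12\partial_rb^m .
\]
For coordinate fields $X,Y$ in the $z$ directions, the connection is
\begin{gather*}
\nabla_XY=\hn_XY+\rho(X,Y)\hat n+\chi(X,Y)\ell,\quad
\nabla_X\ell=\rho X+\omega(X)\ell,\quad \nabla_X\hat n=\chi X-\omega(X)\hat n,\\
\nabla_\ell\ell=0,\quad \nabla_\ell\hat n=\omega,\quad \nabla_{\hat n}\ell=-\omega+\tfrac12U'\ell,\quad \nabla_{\hat n}\hat n=\tfrac12\hn U-\tfrac12U'\hat n .
\end{gather*}
This gives the usual structure equations of a null foliation:
\begin{align}
R_{mn}&=\big(\Ric_q+2\chi'+\theta\chi+\vartheta\rho-2\rho\chi-2\chi\rho\big)_{mn}-2\hn_{(m}\omega_{n)}-2\omega_m\omega_n,\label{R1}\\
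R_{\hat nm}&=\hn^n\chi_{mn}-\partial_m\vartheta-\vartheta\omega_m-\dot\omega_m+\tfrac12\partial_mU'-\tfrac12\rho_m{}^n\partial_nU,\label{R2}\\
R_{\hat n\hat n}&=\tfrac12\hn^2U+\omega\cdot\hn U-\tfrac12U'\vartheta-\dot\vartheta-|\chi|^2,\label{R3}\\
R(\ell,\hat n,\ell,\hat n)&=\tfrac12U''-3|\omega|^2 .\label{R4}
\end{align}

\section{Metrics with one repeated non-zero eigenvalue}\label{sec:single}

\subsection{The Einstein equation}

Suppose that $\rho$ has exactly one non-zero eigenvalue, of multiplicity $N\ge2$. Section 2.2 of Ref.~\cite{RGT}, which holds in any dimension, shows that the metric has the form (\ref{null}) with $z=(x^I,y^A)$, $I=1,\ldots,N$, and
\begin{equation}\label{canon}
q=r^2\gamma\oplus h,\quad \gamma=P^{-2}\bar\gamma(u,x),\quad h=h(u,y),\quad b^I=Z^I,\quad b^A=K^A+2rp^A .
\end{equation}
Here $P,Z,K$ are independent of $r$, and $p=\nabla\log P$. In this section $\nabla$ is the connection of $h$. Conversely, all curvature components of positive boost weight vanish for such a metric. For $N=d-2$ there are no $y$ coordinates and (\ref{canon}) is the RT metric \cite{PO}.

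We have $\theta=N/r$, $\omega_I=0$, $\omega_A=-p_A$ and
\begin{align*}
\chi_{AB}&=\tfrac12(\partial_uh-{\cal L}_Kh)_{AB}-2r\nabla_Ap_B,\\
\chi_{IA}&=-\tfrac12\big(r^2\gamma_{IJ}\partial_AZ^J+\partial_IK_A\big)-r\partial_Ip_A,\\
\chi_{IJ}&=r^2e_{IJ}+\big(2r^3|p|^2-\tfrac12rU\big)\gamma_{IJ},
\end{align*}
where $e=\frac12(\partial_u\gamma-{\cal L}_Z\gamma)+(K\cdot p)\gamma$. The connection of $q$ obeys $\hn_I\partial_A=-p_A\partial_I$ and $(\hn_I\partial_J)^A=q_{IJ}p^A$. The $AB$, $IA$ and $IJ$ blocks of $\Ric_q$ are
\[
\Ric_h+N(\nabla p-p\otimes p),\qquad (N-1)\partial_Ip_A,\qquad \Ric_\gamma+r^2(\nabla\cdot p-N|p|^2)\gamma .
\]
Substitution in (\ref{R1}) gives
\begin{align*}
R_{AB}&=\Big(\Ric_h-\frac{N+2}{P}\nabla\nabla P+\frac{N}{2r}(\partial_uh-{\cal L}_Kh)\Big)_{AB},\\
R_{IA}&=-\frac{N+2}{2}\,r\gamma_{IJ}\partial_AZ^J-\frac{N-2}{2r}\,\partial_IK_A,\\
R_{IJ}&=(\Ric_\gamma+Nre)_{IJ}+\Big[r\tr_\gamma e-rU'-(N-1)U+r^2\big((3N+2)|p|^2-\nabla\cdot p\big)\Big]\gamma_{IJ}.
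\end{align*}
Now compare powers of $r$. The $IA$ equation makes $Z$ independent of $y$, so a change $x\to x'(u,x)$ sets $Z=0$. A change $y\to y'(u,y)$ sets $K=0$ at one fixed value of $x$. The $AB$ equation then says that $h$ is independent of $u$, that $K$ is a Killing field of $h$, and that
\begin{equation}\label{qE}
\Ric_h-\frac{N+2}{P}\nabla\nabla P=\Lambda h .
\end{equation}
If $N\ge3$, the $IA$ equation also gives $K=0$.

The traceless part of the $IJ$ equation gives $\Ric_\gamma=(N-1)k\gamma$ and $e=\epsilon\gamma$ for some functions $k,\epsilon$. Its trace integrates to
\begin{equation}\label{Usol}
U=-\frac{2m}{r^{N-1}}+k+2\epsilon r+U_2r^2,\qquad U_2=3|p|^2-\frac{\Lambda+\nabla^2P/P}{N+1},
\end{equation}
with $m=m(u,x,y)$. Consequently $\chi_{IJ}=\varpi q_{IJ}$ and $\vartheta=N\varpi-2r\nabla\cdot p$, where
\[
\varpi=\frac{m}{r^N}-\frac{k}{2r}+r\big(2|p|^2-\tfrac12U_2\big).
\]

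Let ${\cal E}=\Ric-\Lambda g$. The $\ell$ component of the contracted Bianchi identity now reads $\theta\,{\cal E}_{\ell\hat n}=0$. Its $z$ components then give $(r^N{\cal E}_{\hat nm})'=0$. When ${\cal E}_{\hat nm}=0$, its last component gives $(r^N{\cal E}_{\hat n\hat n})'=0$. So the remaining equations are just the vanishing of the coefficients of $r^{-N}$ in (\ref{R2}) and (\ref{R3}).

Let $\Delta$ be the Laplacian of $\gamma$. The coefficient of $r^{-N}$ in $\hn^n\chi_{In}$ is $\partial_Im$, and that in $\hn^n\chi_{An}$ is $Nmp_A-\frac12\Delta K_A$. Hence (\ref{R2}) gives
\begin{equation}\label{meq}
\partial_Im=0,\qquad \nabla m-2Nmp+\tfrac12\Delta K=0 .
\end{equation}
In (\ref{R3}), $-\frac12U'\vartheta$ contributes $-N\epsilon m$ and $-\dot\vartheta$ contributes $-ND_um-N^2\epsilon m$. If $N=2$ there are also terms independent of $m$: $\frac12\Delta k$ from $\frac12\hn^2U$, $\frac12k^2$ from $-\dot\vartheta$, and $-\frac12k^2-\frac12\gamma^{IJ}\partial_IK\cdot\partial_JK$ from $-|\chi|^2$. Thus
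\begin{equation}\label{uu}
2N\big(D_um+(N+1)\epsilon m\big)=\delta_{N2}\big(\Delta k-\gamma^{IJ}\partial_IK\cdot\partial_JK\big).
\end{equation}

\subsection{$N=2$}

Since $e\propto\gamma$, the conformal class of $\bar\gamma$ is independent of $u$. Choose isothermal coordinates and absorb the conformal factor in $P$. Then $k=\Delta\log P$ and $\epsilon=-D_u\log P$. Equations (\ref{qE})--(\ref{uu}), which are necessary and sufficient, become those of Theorem 2. For $d=5$ we have $h=dy^2$ and $K=C(u,{\bf x})\partial_y$, and we recover the equations of section 3.1 of Ref.~\cite{RGT}.

\subsection{$N\ge3$}\label{sec:N3}

{\bf Case 1.} $m\ne0$. By (\ref{meq}) we can write $m=\pm f(u,y)^{2N}$, with $P/f$ independent of $y$. Absorb this ratio in $\bar\gamma$, so that $P=f$. Then $\partial_u\bar\gamma=2\epsilon_0\bar\gamma$ for some $\epsilon_0(u,x)$, and $\epsilon=\epsilon_0-\partial_u\log f$. Equation (\ref{uu}) becomes
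\[
(N-1)\,\partial_u\log f+(N+1)\,\epsilon_0=0,
\]
so both terms depend only on $u$. Moving the $u$-dependent factor of $f$ into $\bar\gamma$, we obtain
\[
P=f(y),\qquad \bar\gamma=s(u)^2\gamma_0(x),\qquad m=Mf^{2N}s^{-N-1},
\]
where $M$ is constant by (\ref{uu}). Note that $f^2(U_2-4|p|^2)=-\kappa_F$, which is constant as a consequence of (\ref{qE}) \cite{KK}. The substitution $r=f^2R/s$, $du=s\,d\tilde u$ now gives (\ref{warp}) with fibre (\ref{schw}). This is case (i) of Theorem 1.

\head{Case 2.} $m=0$. The left side of (\ref{R4}) is $-\sigma-\kappa$, and the right side is $U_2-3|p|^2$. Hence $D\sigma=0$.

\section{Metrics with $D\sigma=0$}\label{sec:massless}

By Lemma 1 and section \ref{sec:N3}, it remains to treat non-exceptional $\rho$ with $D\sigma=0$.

\subsection{Components of boost weight zero}

Define $E$ and $W$ by
\begin{equation}\label{EW}
\Phi_{ij}=\sigma\delta_{ij}+E_{ij},\qquad C_{ijkl}=(\sigma G+E\wedge\delta+W)_{ijkl}.
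\end{equation}
They are invariant under null rotations about $\ell$, and $W$ obeys (\ref{DS}). Let $W_\lambda$ be the part of $W$ with all indices in $V_\lambda$.

\head{Lemma 2.} $W=\sum_\lambda W_\lambda$. For $\lambda\ne0$, $W_\lambda$ is traceless and $E_\lambda=0$.

\pf {\it Step 1: partial traces.} Equations (\ref{traces}) and (\ref{B1}) become
\[
W_{ikjk}=-(d-2)E_{ij},\qquad DE=-E\rho,\qquad DW_{ijkl}=-(\rho_k+\rho_l)W_{ijkl}.
\]
Insert the resulting $r$-dependence in the first equation and use (\ref{LI}). This gives
\begin{equation}\label{ptr}
\sum_{k\in V_\mu}W_{ikjk}=0\quad(\mu\ne0),\qquad \sum_{k\in V_0}W_{ikjk}=-(d-2)E_{ij}.
\end{equation}
For the rest of the proof, take the $m_i$ tangent to the surfaces of constant $u,r$.

{\it Step 2: three distinct eigenvalues.} Suppose that $\rho_i,\rho_j,\rho_k$ are distinct, and diagonalize $\Phi$ at the point considered. Equation (\ref{B4}) and the cyclic identity give $\Psi_{ijk}=(\rho_j-\rho_k)y$, with $y$ symmetric in $i,j,k$. The right side of (\ref{B3}) is then $(\rho_j-\rho_k)(\rho_j+\rho_k-\rho_i)y$. By (\ref{cod}) and (\ref{DS}), its left side is (with no sums)
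\[
\hn_j\Phi_{ik}-\hn_k\Phi_{ij}=A_{ijk}\Big(\frac{\Phi_{ii}-\Phi_{kk}}{\rho_i-\rho_k}-\frac{\Phi_{ii}-\Phi_{jj}}{\rho_i-\rho_j}\Big)=(\rho_j-\rho_k)x .
\]
Here $x$ is symmetric, being $-A_{ijk}$ times a second divided difference. Permuting the indices in $x=(\rho_j+\rho_k-\rho_i)y$ forces $x=y=0$. So $\Psi_{ijk}=0$ and $\hn_jE_{ik}=\hn_kE_{ij}$ for such indices.

{\it Step 3: a symmetry.} Let $\lambda,\mu,\nu$ be distinct eigenvalues. Until the end of the proof we take $i,j,k,l\in V_\lambda$, $\alpha,\beta\in V_\mu$ and $a,b\in V_\nu$. Define
\[
t(\lambda,\mu,\nu)=\frac{W_{i\alpha j\beta}A_{i\alpha a}A_{j\beta a}}{\lambda-\mu}=-t(\mu,\lambda,\nu).
\]
By (\ref{DS}) and the cyclic identity, $W_{i\alpha j\beta}$ is symmetric in $ij$ and in $\alpha\beta$. By Step 2, equation (\ref{B5}) gives
\[
\hn_jW_{i\alpha ka}-\hn_kW_{i\alpha ja}+\hn_aW_{i\alpha jk}=0 .
\]
The components being differentiated vanish, so only connection terms occur. From (\ref{cod}),
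\begin{align*}
(\mu-\nu)\hn_jW_{i\alpha ka}&=A_{j\beta a}W_{i\alpha k\beta}-A_{j\alpha b}W_{ibka},\\
(\lambda-\mu)\hn_aW_{i\alpha jk}&=A_{l\alpha a}W_{iljk}+A_{j\beta a}W_{i\alpha k\beta}-A_{k\beta a}W_{i\alpha j\beta}.
\end{align*}
Suppose that $\lambda\ne0$. Contracting $i$ with $k$ and using (\ref{ptr}) leaves
\[
\frac{\lambda-\nu}{\lambda-\mu}A_{i\beta a}W_{i\alpha j\beta}=A_{i\alpha b}W_{ibja}.
\]
Contraction with $A_{j\alpha a}$ gives
\begin{equation}\label{tsym}
t(\lambda,\mu,\nu)=t(\lambda,\nu,\mu),\qquad\lambda\ne0 .
\end{equation}
A function that is antisymmetric in its first two arguments and symmetric in its last two must vanish. So $t=0$ when all three eigenvalues are non-zero.

{\it Step 4: the Gauss equation.} This step is modelled on the derivation of Cartan's identity for isoparametric hypersurfaces. Let $\lambda\ne0$. Write $\simeq$ for equality up to multiples of $\delta_{ij}$ and, only if $\mu\ne0$, multiples of $\delta_{\alpha\beta}$. By (\ref{ptr}), the neglected terms vanish on contraction with $W_{i\alpha j\beta}$.

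The surfaces of constant $u,r$ have curvature $\hat R=C+\kappa G+\rho\wedge\rho'$, so $\hat R_{i\alpha j\beta}\simeq C_{i\alpha j\beta}$. The Ricci identity for $\rho$, together with (\ref{umb}), gives
\[
(\mu-\lambda)\hat R_{i\alpha j\beta}=[\hn_j,\hn_\beta]\rho_{i\alpha}\simeq\hn_jA_{i\alpha\beta}-\hn_\beta A_{ij\alpha}.
\]
Put ${\cal A}^\nu=A_{i\alpha a}A_{j\beta a}+A_{i\beta a}A_{j\alpha a}$. By (\ref{umb}), only connection terms involving a third eigenspace survive on the right:
\[
\hn_jA_{i\alpha\beta}\simeq-\sum_{\nu\ne\lambda,\mu}\frac{{\cal A}^\nu}{\mu-\nu},\qquad
\hn_\beta A_{ij\alpha}\simeq-\sum_{\nu\ne\lambda,\mu}\frac{{\cal A}^\nu}{\lambda-\nu}.
\]
Therefore
\begin{equation}\label{Idef}
I_{\lambda\mu}\equiv W_{i\alpha j\beta}C_{i\alpha j\beta}=2\sum_{\nu\ne\lambda,\mu}\frac{(\lambda-\mu)\,t(\lambda,\mu,\nu)}{(\lambda-\nu)(\mu-\nu)} .
\end{equation}

{\it Step 5: positivity.} Write $|W_{\lambda\mu}|^2=W_{i\alpha j\beta}W_{i\alpha j\beta}$. For $\mu\ne0$, equations (\ref{EW}) and (\ref{ptr}) give $I_{\lambda\mu}=|W_{\lambda\mu}|^2$. For $\mu=0$ they give
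\[
I_{\lambda0}=|W_{\lambda0}|^2-(d-2)|E_\lambda|^2\ge\frac{N}{d-2}\,|W_{\lambda0}|^2 .
\]
The inequality holds because $(d-2)^2|E_\lambda|^2\le d_0|W_{\lambda0}|^2$, by (\ref{ptr}) and Cauchy-Schwarz.

On the other hand, (\ref{Idef}) and Step 3 give $I_{\lambda\mu}=2(\lambda-\mu)t(\lambda,\mu,0)/(\lambda\mu)$ for $\mu\ne0$. This is zero if $V_0=0$. If $V_0\ne0$, use (\ref{tsym}) in the formula for $I_{\lambda0}$ to obtain
\begin{equation}
I_{\lambda0}+\sum_{\mu\ne0,\lambda}\frac{\lambda^2}{(\lambda-\mu)^2}\,I_{\lambda\mu}=0 .
\end{equation}
Each term is non-negative, so each vanishes. In both cases all mixed components of $W$ are zero. The other claims follow from (\ref{ptr}). \hfill$\square$

\subsection{Splitting off the base}

If $V_0=0$, then $\sigma=0$ and $\Phi=0$ by (\ref{traces}), and we take the base to be a point. Now assume $V_0\ne0$, and let $i,j\in V_+$ and $\alpha,\beta,\ldots\in V_0$. Lemma 2 and (\ref{traces}) give
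\begin{equation}\label{bw0}
\Phi_{ij}=\sigma\delta_{ij},\quad C_{i\alpha j\beta}=\delta_{ij}\Phi_{\alpha\beta},\quad C_{\alpha\gamma\beta\gamma}=-(N+2)\Phi_{\alpha\beta},\quad \tr\Phi_0=-(N+1)\sigma .
\end{equation}
Since $\Gamma_{\alpha\beta i}=0$, equation (\ref{B5}) with indices $\alpha\beta\gamma\delta j$ reads $\hn_jC_{\alpha\beta\gamma\delta}=0$. Its trace gives $\hn_j\Phi_{\alpha\beta}=0$. The left side of (\ref{B3}) with indices $\alpha j\beta$ therefore vanishes. This equation and (\ref{B4}) yield
\begin{equation}\label{Psi2}
\Psi_{\alpha\beta j}=0,\qquad \Psi_{j\alpha\beta}=0,
\end{equation}
for any choice of $n$.

Call a distribution ${\cal D}$ {\it autoparallel} if $\nabla_XY\in{\cal D}$ for all sections $X,Y$ of ${\cal D}$. Call a vector field $\xi$ {\it projectable} if $[\xi,{\cal D}]\subset{\cal D}$. The following is a form of the Jacobi equation.

\head{Lemma 3.} Let ${\cal D}$ be autoparallel, $\xi$ projectable, and $\eta$ a section of ${\cal D}^\perp$ that is parallel along ${\cal D}$. Then $\phi=\xi\cdot\eta$ obeys, for $X,Y\in{\cal D}$,
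\[
X\phi=-X\cdot\nabla_\xi\eta,\qquad \Hess\phi(X,Y)=-R(Y,\eta,X,\xi).
\]

\pf We have $X\phi=\eta\cdot\nabla_X\xi=\eta\cdot\nabla_\xi X=-X\cdot\nabla_\xi\eta$. Differentiate again and use $\nabla_X\nabla_\xi\eta=R(X,\xi)\eta$. \hfill$\square$

\medskip
We will use this to split the metric. The idea that two independent solutions of an equation $\Hess\phi=-\phi Q$ force a splitting comes from He, Petersen and Wylie \cite{HPW}. The local statements that we need are proved below.

\head{Lemma 4.} Locally the metric has the form (\ref{warp}), with $u$ a function on $F$. The fibre is Einstein, $\nabla u$ is a multiple WAND of $F$, and its optical matrix is not exceptional. The boost weight zero part of the Weyl tensor of $F$ is, up to scale, $\sum_{\lambda\ne0}W_\lambda$.

\pf {\it Step 1: a totally geodesic foliation.} By (\ref{umb}), ${\cal D}={\rm span}\{\ell,m_\alpha\}$ is autoparallel. By (\ref{DS}), (\ref{Psi2}) and the form of $\Phi$, the bundle ${\cal D}^\perp={\rm span}\{\ell,m_i\}$ is flat along its leaves. Define $Q$ on ${\cal D}$ by $Q_{\alpha\beta}=\Phi_{\alpha\beta}+\kappa\delta_{\alpha\beta}$ and $Q(\ell,\cdot)=0$. If $\eta\propto\ell$ or $\xi\perp\ell$, then Lemma 3 and (\ref{bw0}) give, on each leaf,
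\begin{equation}\label{hess}
\Hess\phi=-\phi\,Q .
\end{equation}
Taking $\eta\propto\ell$ and $\xi\cdot\ell\ne0$ gives a solution $\phi_0\ne0$ with $D\phi_0=0$. Taking $\xi\perp\ell$, with $\xi=\eta=m_i$ at one point, gives a solution with $D\phi_1=\rho_i\ne0$ at that point.

Within a leaf, each level set of $\phi_1/\phi_0$ is the zero set of a solution of (\ref{hess}). The Hessian of that solution vanishes there, so the level set is totally geodesic. It is also transverse to $\ell$. Let ${\cal V}$ be the distribution tangent to these level sets, and null rotate so that $m_\alpha\in{\cal V}$. By (\ref{bw0}) and (\ref{Psi2}):
\begin{itemize}
\item[(a)] ${\cal V}$ is spacelike, autoparallel and orthogonal to $\ell$, and $\nabla_X\ell\propto\ell$ for $X\in{\cal V}$;
\item[(b)] $R(X,\xi,Y,\eta)=(\xi\cdot\eta)\,Q(X,Y)$ for $X,Y\in{\cal V}$ and $\xi,\eta\in{\cal V}^\perp$, provided that $\xi\perp\ell$ or $\eta\perp\ell$.
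\end{itemize}
Let $c=\dim{\cal V}^\perp$. By (b) and the cyclic identity, ${\cal V}^\perp$ is flat along ${\cal V}$. The Einstein equation shows that the leaves have Ricci tensor
\begin{equation}\label{RicV}
\Ric_{\cal V}=\Lambda g-cQ .
\end{equation}
Put $\varsigma=(\Lambda-\tr Q)/(c-1)$. At this stage $c=N+2$, so (\ref{bw0}) gives $\varsigma=\kappa+\sigma$.

{\it Step 2: reducing the foliation.} Suppose that on some open set there are smooth functions $\phi_0\ne0$ and $\phi_1$ which solve (\ref{hess}) on the leaves of ${\cal V}$, and whose ratio has non-zero gradient along ${\cal V}$. Let $e\in{\cal V}$ be the unit vector along this gradient. As before, ${\cal V}'={\cal V}\cap e^\perp$ is autoparallel.

At a given point, apply the Ricci identity to the combination of $\phi_0,\phi_1$ that vanishes there. This gives
\begin{equation}\label{Re}
R(X,Y)e=(e\cdot Y)QX-(e\cdot X)QY,\qquad X,Y\in{\cal V}.
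\end{equation}
Contraction with $e$ shows that $e$ is an eigenvector of $Q$. The trace of (\ref{Re}), compared with (\ref{RicV}), shows that its eigenvalue is $\varsigma$. By (\ref{Re}), ${\cal V}'$ again satisfies (a) and (b), with $Q$ restricted to ${\cal V}'$. The value of $\varsigma$ is unchanged.

Repeat this step until no such pair of functions exists on any open subset. By (\ref{Re}), $R=\varsigma G$ on the span of the directions removed, and $Q=\varsigma g$ there. Together with Lemma 2 and (\ref{bw0}), this shows for the final distribution that
\begin{equation}\label{Rperp}
R=\varsigma G+\sum_{\lambda\ne0}W_\lambda+(\text{negative boost weight})\qquad\text{on }{\cal V}^\perp .
\end{equation}
If ${\cal V}=0$, then $\varsigma=\kappa$ and the lemma holds with a point as base. Assume now that ${\cal V}\ne0$.

{\it Step 3: the metric.} Apply Lemma 3 to ${\cal V}$, with $\xi$ normal to it. By (b), $\xi\cdot\eta$ solves (\ref{hess}) if $\xi\perp\ell$ or $\eta\perp\ell$. By Step 2, on each leaf it is then a constant multiple of one fixed positive solution $\phi_0$. Any normal vector orthogonal to $\ell$ extends to a projectable field orthogonal to $\ell$, and also to a parallel one. The first formula of Lemma 3 therefore gives
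\begin{equation}\label{II}
(\nabla_\xi\eta)^{\cal V}=(\xi\cdot\eta)H+(\xi\cdot\ell)(\eta\cdot\ell)\,v,\qquad H=-\nabla^{\cal V}\log\phi_0,
\end{equation}
for all $\xi,\eta\in{\cal V}^\perp$ and some $v\in{\cal V}$.

This is symmetric, so ${\cal V}^\perp$ is integrable. Choose product coordinates, $y$ along ${\cal V}$ and $x$ along ${\cal V}^\perp$. Then $u=u(x)$. Since ${\cal V}$ is autoparallel, the metric $h$ on its leaves is independent of $x$. By (\ref{RicV}), so is $Q$. Thus $f(y)=\phi_0(x_0,y)$ solves (\ref{hess}) on every leaf, and Step 2 gives $H=-\nabla\log f$. Integrating (\ref{II}),
\[
g=h+f^2\big(g_F+w(x,y)\,du^2\big),\qquad v_A=-\tfrac12f^2\partial_Aw,
\]
where $g_F$ is independent of $y$ and $\partial_A=\partial/\partial y^A$.

{\it Step 4: $v=0$.} The field $H$ is parallel in the normal bundle of each surface of constant $y$. The traced Codazzi equation for these surfaces, with $\Ric(\partial_A,\xi)=0$, therefore gives $(D+\theta)v_A=0$. So along a ray, $v_A$ is a constant multiple of $\prod_{i\in V_+}\rho_i$.

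Next write $g_F$ in the form (\ref{null}). Adding $w\,du^2$ replaces $U$ by $U-w$. The Gauss equation and (\ref{R4}) give
\[
\tfrac12(U-w)''-3|\omega|^2=-f^2(\kappa+\sigma)-|\nabla f|^2 .
\]
The right side is independent of $r$, and $U$ and $\omega$ are independent of $y$. Hence $\partial_Aw$ is a polynomial in $r$. Since $N\ge1$, these two forms of $v_A$ agree only if $v=0$.

We can now absorb $w$ in $g_F$, so $g$ is a warped product. Its Einstein equation consists of the second equation in (\ref{warp}) and $\Ric_F=(c-1)\kappa_Fg_F$. The non-zero eigenvalues for $F$ are those of $\rho$ up to a common factor. Finally, the Gauss equation changes (\ref{Rperp}) only by a multiple of $G$, and the $W_\lambda$ are traceless. This gives the Weyl tensor of $F$. \hfill$\square$

\subsection{The fibre}

From now on all quantities refer to $F$. Thus $\Phi=0$ and $C_{ijkl}=\sum_{\lambda\ne0}(W_\lambda)_{ijkl}$. The kernel $V_0$, with Greek indices, may still be non-zero.

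A null rotation shifts $\tau_i$ by $\rho_iz_i$. Since $D\tau_i=-\rho_i\tau_i$, we can set $\tau_i=0$ on $V_+$ in a parallelly transported basis. For $V_0=0$ the next lemma is contained in Proposition 1 of Ref.~\cite{OPP18}, where the same choice of basis is made.

\head{Lemma 5.} In this basis $\psi$, $\Psi$ and $\Omega$ vanish, and each $V_\lambda$ with $\lambda\ne0$ is tangent to a totally umbilic foliation.

\pf For $i,j\in V_\lambda$, the Ricci identity for $R_{i01j}$ is
\[
-\kappa_F\delta_{ij}=\big(n(\lambda)-\lambda\,n\cdot\nabla_1\ell\big)\delta_{ij}+\lambda\rho'_{ij}+\Gamma_{ji\alpha}\tau_\alpha .
\]
By (\ref{umb}), $\rho'_{ij}\propto\delta_{ij}$ on $V_\lambda$. So the part of $\nabla_jm_i$ normal to $V_\lambda$ is proportional to $\delta_{ij}$, which proves the last claim.

We will use the following observation twice.
\begin{itemize}
\item[$(*)$] Let $S$ be symmetric and traceless, with $[S,\rho]=0$ and $DS=-S\rho$. Suppose that $\sum_{i\in V_\lambda}(\rho\wedge S)_{ijil}=0$ whenever $\lambda\ne0$ and $\rho_j=\rho_l$. Then $S=0$.
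\end{itemize}
Indeed, each block of $S$ is traceless by (\ref{LI}). The sum is then $\lambda d_\lambda S_{jl}$ for $j,l\notin V_\lambda$, and $\lambda(d_\lambda-2)S_{jl}$ for $j,l\in V_\lambda$. So $S\ne0$ would make $\rho$ exceptional.

{\it Boost weight $-1$.} Write $(ab|cde)$ for the Bianchi identity $C_{ab[cd;e]}=0$. Since $\Phi=0$, the components $(1i|0jk)$ and $(01|01j)$ are
\begin{equation}\label{DPsi}
D\Psi_{ijk}=-(\rho_j+\rho_k)\Psi_{ijk},\qquad D\psi_j=-2\rho_j\psi_j .
\end{equation}
Since $\tau\in V_0$, the left side of (\ref{B3}) vanishes:
\begin{equation}\label{B3h}
\rho_j\Psi_{kij}+\rho_k\Psi_{jki}=\rho_{ik}\psi_j-\rho_{ij}\psi_k .
\end{equation}
Take $k=\alpha$ and $j\in V_+$. Setting $i=j$ gives $\psi_\alpha=0$, and then $\Psi_{\alpha ij}=0$ for all $i$. Equation (\ref{B4}) gives $\Psi_{j\alpha\beta}=0$. Equation (\ref{B5}) with indices $j\alpha j\beta\gamma$ (no sum) gives $\Psi_{\alpha\beta\gamma}=0$.

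Now take $i,j,k,l\in V_+$. By (\ref{DPsi}), $\Psi_{ijk}=\rho_j\rho_k\bar\Psi_{ijk}$ and $\psi_j=\rho_j^2\bar\psi_j$, with barred quantities independent of $r$. Equation (\ref{B3h}) becomes
\[
\rho_j^2(\bar\Psi_{kij}-\delta_{ik}\bar\psi_j)+\rho_k^2(\bar\Psi_{jki}+\delta_{ij}\bar\psi_k)=0 .
\]
If $\rho_j\ne\rho_k$, both brackets vanish. If all three eigenvalues agree, we use the cyclic identity. With the antisymmetry of $\Psi$, this gives $\bar\Psi_{kij}=\delta_{ki}\bar\psi_j-\delta_{kj}\bar\psi_i$ in every case. The trace condition (\ref{traces}) is then $(\theta-2\rho_j)\psi_j=0$. By (\ref{LI}), $\theta=2\rho_j$ along a ray only for exceptional $\rho$. Hence $\psi_j=0$ and $\Psi_{ijk}=0$.

There remains $S_{ij}=\Psi_{ij\alpha}$ for fixed $\alpha$, which we extend by zero on $V_0$. It is symmetric by the cyclic identity and traceless because $\psi_\alpha=0$. It commutes with $\rho$ by (\ref{B3h}) with $i=\alpha$, and $DS=-S\rho$ by (\ref{DPsi}). Equation (\ref{B5}) gives
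\[
-(\rho\wedge S)_{ijkl}=\hn_\alpha C_{ijkl}-\Gamma_{k\alpha m}C_{ijlm}+\Gamma_{l\alpha m}C_{ijkm}.
\]
The right side vanishes for $i,k\in V_\lambda$ and $j,l\in V_\mu$ with $\mu\ne\lambda$. Its $V_\lambda$ block is traceless, by (\ref{umb}). So $(*)$ gives $S=0$, and $\Psi=0$.

{\it Boost weight $-2$.} The components $(01|1jk)$, $(1i|01j)$ and $(ij|kl1)$ now read
\begin{gather*}
[\rho,\Omega]=0,\qquad D\Omega=-\Omega\rho,\\
(\rho\wedge\Omega)_{ijkl}=\hn_1C_{ijkl}+C_{ijml}\rho'_{mk}+C_{ijkm}\rho'_{ml},
\end{gather*}
with unrestricted spatial indices. The mixed blocks on the right again vanish. The $V_\lambda$ block is traceless because $\rho'\propto\delta$ there. So $(*)$ gives $\Omega=0$. \hfill$\square$

\medskip
The whole Weyl tensor of $F$ is therefore $\sum W_\lambda$. A foliation is called {\it spherical} if its leaves are totally umbilic and have parallel mean curvature vector.

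\head{Lemma 6.} If $W_\lambda\ne0$, there is locally a spherical foliation ${\cal U}_\lambda\subset V_\lambda$ such that ${\cal U}_\lambda^\perp$ is autoparallel and annihilates $W_\lambda$.

\pf Consider the umbilic foliations ${\cal U}\subset V_\lambda$, defined on open subsets, for which ${\cal U}^\perp$ annihilates $W_\lambda$. By Lemma 5, $V_\lambda$ is one of them. Choose one of least dimension. This dimension is at least 4, because $W_\lambda$ is non-zero and traceless.

Every component of $C$ with indices in both ${\cal U}$ and ${\cal U}^\perp$ vanishes. The Codazzi, Ricci and Gauss equations then show that the mean curvature vector $H$ is parallel, that the normal bundle is flat, and that the leaves have curvature $W_\lambda+kG$, with $k=\kappa_F+H\cdot H$.

Let $\xi$ be a projectable normal field, and let $\eta$ be parallel in the normal bundle along ${\cal U}$. For $X\in{\cal U}$ we have $\nabla_X\eta=sX$ with $s=-H\cdot\eta$. Hence
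\[
\nabla_X\nabla_\xi\eta=R(X,\xi)\eta+\xi(s)X+s\nabla_X\xi .
\]
The ${\cal U}$ component of the right side is a multiple of $X$. So $a=(\nabla_\xi\eta)^{\cal U}$ obeys $\nabla^{\cal U}_Xa=\zeta X$ on each leaf, for some function $\zeta$. It follows that $R^{\cal U}(X,Y)a=(X\zeta)Y-(Y\zeta)X$. The trace gives $\nabla^{\cal U}\zeta=-ka$, and substituting back shows that $a$ annihilates $W_\lambda$.

If $a\ne0$ somewhere, then ${\cal U}\cap a^\perp$ is an umbilic foliation of the same kind with smaller dimension. This is a contradiction. Hence $a=0$, which means that ${\cal U}^\perp$ is autoparallel. \hfill$\square$

\medskip
We now use Hiepko's theorem in its pseudo-Riemannian form \cite{Hiepko}. Suppose that the tangent bundle is an orthogonal sum of non-degenerate distributions ${\cal U}_0,\ldots,{\cal U}_s$, and that for $a\ge1$ each ${\cal U}_a$ is spherical with ${\cal U}_a^\perp$ autoparallel. The theorem states that the metric is then locally of the form (\ref{multi}), with $L$ tangent to ${\cal U}_0$ and $\gamma_a$ a metric on the leaves of ${\cal U}_a$.

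Apply this to the ${\cal U}_\lambda$. They are orthogonal to $\ell$, so $u$ is a function on $L$. For the metric (\ref{multi}), the tensor $R-\kappa_FG$ is a sum of traceless tensors on the factors $\gamma_a$ if, and only if, $g_L$ has constant curvature $\kappa_F$ and (\ref{teq}) holds. This gives case (ii) of Theorem 1.

The same equivalence proves the converse for these fibres, and shows that every null vector tangent to $L$ is a multiple WAND of $F$. The fibres (\ref{schw}) are Einstein and of type D \cite{PO}. In a warped product, the only curvature components mixing base and fibre are $R(X,\xi,Y,\eta)=-f^{-1}\Hess f(X,Y)\,\xi\cdot\eta$. Hence (\ref{warp}) is Einstein and inherits every multiple WAND of $F$. This completes the proof of Theorem 1.

\section{Six dimensions}\label{sec:six}

Each factor $\gamma_a$ constructed above lies in an eigenspace $V_\lambda$ with $\lambda\ne0$. So in case (ii) the fibre has constant curvature unless some non-zero eigenvalue has multiplicity at least 4. If the fibre has constant curvature and the base has dimension 0 or 1, the spacetime is conformally flat.

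It follows that, in any dimension, a solution is conformally flat if $N\ge d-3$, the non-zero eigenvalues are not all equal, and each has multiplicity at most 3. The result of Ref.~\cite{RGT} on $\{a,a,b,b\}$ is a special case.

A two-dimensional base can be found explicitly. If $f$ is constant, then $h$ has constant curvature $\Lambda$. Otherwise $\Hess f\propto h$ allows us to use $f$ as a coordinate, and (\ref{kF}) integrates to
\begin{equation}\label{bubble}
h=\frac{df^2}{V}+Vdz^2,\qquad V=\kappa_F-\frac{\mu}{f^{d-3}}-\frac{\Lambda f^2}{d-1},
\end{equation}
with $\mu$ constant. For $d=5$ these two possibilities give the rank 1 solutions of Ref.~\cite{RGT}.

For $d=6$, the solutions that are neither Kundt nor conformally flat are therefore as follows, locally on a dense open set. Here $a$ and $b$ are distinct and non-zero.
\begin{itemize}
\item $\{a,a,a,a\}$: the RT solutions of Ref.~\cite{PO}. These are (\ref{schw}) with $N=4$, and (\ref{multi}) with $\dim L=2$ and $s=1$.
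\item $\{a,a,a,0\}$: black strings $dy^2+f(y)^2g_F$, with $f_{yy}=-\Lambda f/5$ and $g_F$ the 5d metric (\ref{schw}).
\item $\{a,a,0,0\}$: the metrics of Theorem 2.
\item $\{a,b,0,0\}$: the products $dS_4\times S^2$ and $AdS_4\times H^2$, and the metrics (\ref{warp}) with base (\ref{bubble}) and a fibre of constant curvature.
\item $\{a,0,0,0\}$: the metrics (\ref{warp}) with a fibre of constant curvature and dimension 3 or 4.
\end{itemize}
Only the third class contains solutions that are not of type D.

\end{document}
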